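\documentclass{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}

\begin{document}
\title{Min-max widths are $\PSPACE$-hard to approximate}
\author{Claude}
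\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  For $1\le k\le n-2$, we prove that approximating the min-max $k$-width of a
  triangulated $n$-sphere within a polynomial factor is $\PSPACE$-hard.  We also
  construct spheres in which every nearly optimal sweepout is exponentially long.
\end{abstract}

\section{Introduction}

We ask how hard it is to find out whether a manifold can be swept out by small
cycles.  Let $\Sigma$ be a closed connected triangulated $n$-manifold with $N$
top simplices, each a regular Euclidean simplex of side $1$.  A \emph{sweepout}
is a continuous family of mod 2 $k$-cycles which glue together to give the
fundamental class of $\Sigma$.  Its \emph{mass} is the supremum of the masses of
its cycles, and the \emph{$k$-width} $W_k(\Sigma)$ is the infimum of the masses
of sweepouts.  More generally, Guth \cite{Guth} assigns a \emph{minimax volume}
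$\VV(\alpha)$ to every non-zero mod 2 cohomology class $\alpha$ of the space of
$k$-cycles, by taking the infimum over families on which $\alpha$ is non-zero.
The width corresponds to the fundamental class $\lambda$ of degree $n-k$, and the
$p$-widths correspond to its powers $\lambda^p$.

Brady, Guth and Manin \cite{BGM} proved that the hyperspherical radius is
$\NP$-hard to approximate within $N^{\Omega(1/\log\log N)}$, and asked how hard
it is to approximate minimax volumes.  Here is an answer.  We say that a
triangulation has \emph{bounded degree} if each vertex lies in at most $C(n)$
simplices.

\begin{thm}\label{thm:main}
  Let $1\le k\le n-2$.  There is $\gamma=\gamma(n)>0$ such that, for
  triangulations $\Sigma$ of $S^n$ of bounded degree, it is $\PSPACE$-hard to
  approximate $W_k(\Sigma)$ within a factor of $N^\gamma$.  The same holds for
  $\VV(\alpha)$, for every fixed non-zero class $\alpha$ of positive degree.
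\end{thm}

The first case is that of curves sweeping out a $3$-sphere.  For comparison, the
width always satisfies $1\lesssim W_k(\Sigma)\lesssim N$.  Both the complexity
class and the restriction on $k$ are the right ones.  In the appendix we
approximate $W_k$ within a constant factor in polynomial space, and $W_{n-1}$
within $O(\log^2N)$ in polynomial time.

The proof also gives a geometric statement which involves no complexity
assumption.  The \emph{distance} between two cycles is the least mass of a chain
bounded by their difference.

\begin{thm}\label{thm:long}
  Let $1\le k\le n-2$.  There are $\gamma=\gamma(n)>0$ and arbitrarily large
  triangulations $\Sigma$ of $S^n$ of bounded degree with the following property.
  Every sweepout of mass at most $N^\gamma W_k(\Sigma)$ contains $2^{N^\gamma}$
  cycles whose pairwise distances are at least $1$.
\end{thm}

\paragraph*{Background.}
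Widths come from the min-max theory of Almgren and Pitts \cite{Alm,Pitts}, where
they are used to produce minimal varieties.  Upper bounds are proved by
exhibiting sweepouts, such as the bend-and-cancel families of \cite{Guth}.  Lower
bounds usually come from Gromov's method of repeated filling \cite{GrFill}.  Its
combinatorial form is the theory of topological overlap \cite{GrOv,DKW}.

One might hope that some such method always finds the width up to a moderate
error, or that the width is comparable to a simpler invariant.  There are results
of this kind for related quantities.  The hyperspherical radius has short
certificates, up to a constant factor \cite[Appendix A]{BGM}.  Nabutovsky, Rotman
and Sabourau \cite{NRS} showed that a polyhedral variant of the $1$-width is
comparable to the filling radius.  In codimension one, sweepouts can be replaced
by nested ones at almost no cost \cite{CL}.  Theorem \ref{thm:main} says that,
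unless $\NP=\PSPACE$, no system of polynomial-size certificates captures $W_k$ in
higher codimension, either from above or from below, even up to a factor of
$N^\gamma$.  Theorem \ref{thm:long} shows that nearly optimal sweepouts in higher
codimension can be far longer than any nested family.

A sweepout resembles a reconfiguration problem, in which one must get from one
state to another without passing through expensive states.  Such problems are
often $\PSPACE$-complete \cite{HD}, and many are $\PSPACE$-hard to approximate
within some constant factor \cite{HO}.  We obtain a polynomial gap from the
encoding by power sums which OpenAI introduced for the closest vector problem
\cite[Ch.~7]{OAI}, and which Hair and Sahai adapted to the shortest vector
problem \cite{HS}.  Turning a code into a manifold is in the spirit of Freedman
and Hastings \cite{FH}, although our construction is different.

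\paragraph*{Idea of proof.}
We build a sphere in which a cheap sweepout has to carry out a given reversible
computation.  The difficulty is that cycles can be added.  A sweepout may hold
many configurations at once, and it may make an illegal move, leave the debris
lying around, and cancel it much later.

First we encode each configuration as a sparse vector in a linear code, in such a
way that \emph{every} fairly sparse codeword decodes to a short sum of
configurations.  To change the current configuration one must send a sparse
packet down a long corridor of parity checks.  Each check is cheap to violate,
but one cannot afford a violation in every stretch of the corridor.  So only
legal moves get through.  This gives a hard problem about one-parameter families.
When the computation fails, the obstruction is a function on small cycles which
is additive as long as the sums stay small.

Next we take a product with a large cube to supply the remaining parameters.
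Additivity is what makes the obstruction survive this step.  The result is an
abstract chain complex of dimension $c=n-k$.  We draw it in $\RR^{c+1}$, join the
pieces of each top cell by tubes, and let the tubes pass through other sheets by
way of holes which small cycles cannot use.  Finally we place the resulting
polyhedron in $S^n$ and magnify the metric near it.

\paragraph*{Further questions.}
Our exponent $\gamma$ is small, and we do not know the best one.  We have only
treated mod 2 cycles.  It would be interesting to know whether the theorems hold
for integral cycles, or for the waist defined by fibers of maps to $\RR^{n-k}$.

\paragraph*{Organization.}
Section 2 translates sweepouts into cochains.  Section 3 describes the encoding,
and Section 4 uses it to get a hard one-parameter problem.  Section 5 adds the
other parameters, and Section 6 realizes the resulting complex in Euclidean
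space.  The theorems are proved in Section 7.  The appendix contains the two
algorithms.

All chains have coefficients in $\FF_2$, and $|x|$ is the number of non-zero
coordinates of a vector $x$.  We write $c=n-k$, and assume $c\ge2$ from
Proposition \ref{prop:sphere} until the appendix.  Constants $C$, the constants
implicit in $\lesssim$, and the degrees of polynomial bounds depend only on $n$.

\section{Sweepouts and cochains}

Let $\cZ_k(\Sigma)$ be the space of mod 2 flat $k$-cycles.  A family is a
continuous map $F:P\to\cZ_k(\Sigma)$ from a finite simplicial complex.  After
subdividing $P$ finely, one can find a chain map $\Phi$, taking $j$-simplices of
$P$ to $(k+j)$-chains, which agrees with $F$ on vertices and has arbitrarily
small mass on all other simplices.  The induced map on homology does not depend
on the choices \cite{Alm}, \cite[\S1]{Guth}.  The family is a sweepout if
$\Phi(\zeta)=[\Sigma]$ for some $c$-cycle $\zeta$.  By passing to a subcomplex we
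may assume that $P$ is connected and $c$-dimensional.

The next two lemmas pass between families and cellular chain maps.  Both are of a
standard type.

\begin{lem}\label{lem:disc}
  Let $T$ be an $n$-dimensional cell complex and $L$ a subcomplex, such that the
  cells outside $L$ are unit simplices or unit cubes.  Consider chains modulo $L$,
  with mass measured outside $L$.  Suppose $\Phi$ is a chain map as above with
  $\mass\Phi(p)\le W$ for every simplex $p$.  Then $\Phi$ is chain homotopic to a
  cellular chain map $A$ with $|A(p)|\lesssim W$ for all $p$.  For a vertex $q$,
  the chain $A(q)$ depends only on $\Phi(q)$.
\end{lem}
\begin{proof}
  The Federer--Fleming theorem \cite[4.2.9, 4.2.26]{Fed}, proved by radial
  projection in each cell outside $L$, says that a chain $B$ with cellular
  boundary can be written as $A+\partial H$, where $A$ is cellular and
  $\mass A+\mass H\lesssim\mass B$.  Apply this to $B=\Phi(p)+H(\partial p)$, by
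  induction on $\dim p$, to define $A(p)$ and $H(p)$.  This is allowed because
  $\partial B=A(\partial p)$.
\end{proof}

\begin{lem}\label{lem:cont}
  Let $T$ be a triangulated closed $n$-manifold with Euclidean simplices, and let
  $A:C_j(P)\to C_{k+j}(T)$ be a chain map with $A(\zeta)=[T]$, where $k\ge1$.
  Then there is a sweepout $F:P\to\cZ_k(T)$ which agrees with $A$ on vertices and
  has the following form.  For $x$ in a simplex $p$, the cycle $F(x)$ is a sum of
  convex $k$-dimensional polytopes, at most one in each simplex of $A(q)$ for
  each face $q$ of $p$.
\end{lem}
\begin{proof}
  For each vertex $v$ of $P$, choose a positive function $\ell_v$ on $T$ which is
  affine on simplices.  Choose the values at the vertices of $T$ generically, so
  that all square minors of the matrix they form are non-zero.  If $x\in P$ has
  barycentric coordinates $x_v$, put
  \begin{align*}
    D_q(x)&=\{y\in T: x_v\ell_v(y)=\max_u x_u\ell_u(y)\text{ for all }v\in q\},\\
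    F(x)&=\sum_q A(q)\cap D_q(x).
  \end{align*}
  The set $D_q(x)$ is empty if $x_v$ is small for some $v\in q$.  Otherwise, in a
  simplex of dimension $k+\dim q$, it is cut out of a $k$-plane by linear
  inequalities.  The plane moves continuously with $x$.  Since $k\ge1$ and the
  minors are non-zero, none of the inequalities, including those defining the
  simplex, is an equality on the whole plane.  So $F$ is continuous.

  For generic $x$ in a simplex of $P$, the sets $D_q(x)$ are transverse to $T$,
  and $\partial D_q$ is the sum of the $D_{q'}$ such that $q$ is a facet of $q'$.
  Together with $\partial A=A\partial$ this gives $\partial F(x)=0$.  By
  continuity this holds for all $x$.

  To compute $\Phi$ on a subdivision of $P$, we can push the semialgebraic chain
  $\{(x,y):y\in F(x)\}$ forward to $T$.  Over a $c$-simplex $p$, only the term
  $q=p$ has an $n$-dimensional image.  Each $y$ lies in $D_p(x)$ for exactly one
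  $x\in p$, so this image is $A(p)$.  Hence $\Phi(\zeta)=[T]$.
\end{proof}

From now on we work on the dual side.  A \emph{based complex} $\cY$ is a finite
chain complex in degrees $0,\dots,c$ with a chosen basis of \emph{cells}, in
which the boundary of each $1$-cell has an even number of vertices.  We use one
notion for upper bounds and another for lower bounds.
\begin{itemize}
\item A \emph{drawing} of $\cY$ is a chain map $\Psi$ from $\cY$ to compact
  polyhedral chains in $\RR^c$ which takes each vertex to an odd number of
  points.  Its \emph{depth} is the largest number of cells $\sigma$, of all
  dimensions, for which the supports of the chains $\Psi(\sigma)$ have a common
  point.
\item A \emph{discrete sweepout} of $\cY$ consists of a connected
  $c$-dimensional simplicial complex $P$, a $c$-cycle $\zeta$ in $P$, and a
  bilinear function $\xi(p,\sigma)\in\FF_2$, defined for
  $\dim p+\dim\sigma=c$, such that
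  \begin{equation}\label{eq:cocycle}
    \xi(\partial p,\sigma)=\xi(p,\partial\sigma)
    \quad\text{when }\dim p+\dim\sigma=c+1,
  \end{equation}
  and $\xi(\zeta,v)=1$ for every vertex $v$ of $\cY$.  Its \emph{norm} is
  $\max_p|\xi(p,\cdot)|$.  Its \emph{states} are the $c$-cochains
  $\xi(q,\cdot)$, where $q$ is a vertex of $P$.
\end{itemize}
As in \cite{DKW}, a drawing gives a discrete sweepout by taking intersection
numbers.  We will often use the fact that a compact $c$-cycle in $\RR^c$ is zero.
Define the \emph{length} of a sweepout to be the largest number of its cycles
with pairwise distances at least $1$.

\begin{prop}\label{prop:sphere}
  Let $Y$ be a $c$-dimensional subcomplex of the unit grid in
  $[0,\Lambda]^{c+1}$, with $\Lambda\ge2$.  In time $\poly(\Lambda)$ one can
  construct an integer $R$ and a triangulation $\Sigma$ of $S^n$ of bounded
  degree, with at least $\Lambda$ simplices, such that:
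  \begin{enumerate}[(a)]
  \item If $Y$ has a drawing of depth $D$, then $\Sigma$ has a sweepout
    $S^c\to\cZ_k(\Sigma)$ of mass $\lesssim R^kD$ which takes the basepoint to $0$.
  \item If $\Sigma$ has a sweepout of mass $W$ and length $M$, then $Y$ has a
    discrete sweepout of norm $\lesssim R^{-k}(W+1)$ with at most $M$ distinct states.
  \end{enumerate}
\end{prop}
\begin{proof}
  Let $S$ be the boundary of $[-2,\Lambda+2]^{n+1}$, divided into unit cubes.
  Since $c+1\le n$, we can regard $Y$ as a subcomplex in the interior of a facet.
  Let $\mathcal N$ be its closed $\frac14$-neighborhood in $S$, in the
  $\ell^\infty$ distance.  Put $R=\Lambda^n$ and
  $$s(x)=\min\{1,\,R^{-1}+\dist(x,\mathcal N)\}.$$
  Subdivide the cubes dyadically until the side of each is at most a tenth of the
  value of $s$ at its center.  Since $s$ is $1$-Lipschitz, the sides are
  comparable to $s$, and adjacent cubes have comparable sizes.  Let $\Sigma$ be
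  the barycentric subdivision of the resulting cell complex.  It has bounded
  degree and $\lesssim(\Lambda R)^n$ simplices, of boundedly many shapes.  So
  $\Sigma$ is $C$-bilipschitz to $S$ with lengths multiplied by $1/s$.

  Write $\sigma^*$ for the cell dual to a face $\sigma$ of the unit cubes of $S$.
  The cells $\sigma^*$ with $\sigma\notin Y$ form a subcomplex $L$ of the dual
  complex, on which $s\ge\frac14$.  The other dual cells are unit cubes.

  (a) Extend the drawing $\Psi$ to the whole $c$-skeleton of $S$ in any way.
  Triangulate $P=\RR^c\cup\{\infty\}$, with a vertex at $\infty$, transversally to
  all the chains $\Psi(\sigma)$, and so finely that each simplex meets the
  supports of at most $D$ cells of $Y$.  Intersection numbers define a chain map
  $$A(p)=\sum_\sigma\bigl(p\cdot\Psi(\sigma)\bigr)\,\sigma^*$$
  with $A([P])=[S]$ and $A(\infty)=0$.  Apply Lemma \ref{lem:cont} in the
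  barycentric subdivision of the unit cubes.  Each $A(p)$ has at most $D$ cells
  outside $L$, and each of these contributes mass $\lesssim R^k$ in $\Sigma$.  The
  cells in $L$ contribute $\lesssim\Lambda^n\le R^k$ in total.

  (b) Take $\Phi$ with mass at most $1$ on simplices of positive dimension.  Fix a
  maximal set of cycles of the sweepout with pairwise distances at least $1$.
  For each vertex $q$, replace $\Phi(q)$ by a member of this set at distance less
  than $1$, and add the connecting chain to $\Phi$ of every edge at $q$.  Now
  $\Phi$ takes at most $M$ values on vertices, and all its masses are at most $W+3$.

  Let $\psi:S\to S$ act on each coordinate by stretching
  $[j-\frac14,j+\frac14]$ onto $[j-\frac12,j+\frac12]$ and collapsing
  $[j+\frac14,j+\frac34]$ to a point, for $j\in\ZZ$.  This map is $2$-Lipschitz
  and homotopic to the identity, and $\psi^{-1}(S\setminus L)\subset\mathcal N$.
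  Since $s=1/R$ on $\mathcal N$, the chains $\psi_*\Phi(p)$ have Euclidean mass
  $\lesssim R^{-k}(W+1)$ outside $L$.  Apply Lemma \ref{lem:disc} to the dual
  complex, and let $\xi(p,\sigma)$ be the coefficient of $\sigma^*$ in $A(p)$.
\end{proof}

\section{Encoding configurations}\label{S:code}

A \emph{flip system} on $m$ bits is a list of at most $m$ rules.  A rule is a
triple $\rho=(i,J,b)$, where $i\in\{1,\dots,m\}$, $J$ is a set of indices not
containing $i$, and $b\in\{0,1\}^J$.  It allows the \emph{moves} $\{w,w+e_i\}$
for all \emph{configurations} $w\in\{0,1\}^m$ with $w|_J=b$.  Configurations and
moves form a graph.

\begin{thm}[Hearn--Demaine \cite{HD}]\label{thm:HD}
  Given a flip system and configurations $w_0\ne w_1$, it is $\PSPACE$-complete
  to decide whether they are connected.
\end{thm}

Their theorem concerns orientations of a cubic graph which satisfy a constraint
at each vertex, and a move reverses one edge while keeping all constraints
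satisfied.  Whether this is allowed depends on at most four other edges, so the
moves are given by rules as above.  By adding unused bits we may assume that
there are at most $m$ rules, and that $m$ exceeds any given constant.

Let $K$ be the power of $2$ with $18m^6\le K<36m^6$, let $\FF$ be the field with
$K$ elements, and put $T=3m^3$.  Choose distinct $a_1,\dots,a_m\in\FF$, and let
$L_i\in\FF[X]$ be the Lagrange polynomials of degree $m-1$ for these points.

A \emph{table} is a subset $x\subset\FF\times\FF$, regarded as a binary vector.
Its fibers are $x_t=\{y:(t,y)\in x\}$.  Let $\cC$ be the set of tables for which
there are polynomials $\mu_0,\dots,\mu_T\in\FF[X]$ with
$$\deg\mu_j\le mj,\qquad \mu_j(t)=\sum_{y\in x_t}y^j\quad\text{for all }t\in\FF.$$
Here $0^0=1$.  The $\mu_j$ are unique, since $mT<K$.  For a rule $\rho=(i,J,b)$,
let $\cC_\rho\subset\cC$ be defined by the further conditions
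\begin{equation}\label{eq:divis}
  (X-a_l)^j\ \text{ divides }\ \sum_{h=0}^j\binom jh b_l^{\,j-h}\mu_h
  \qquad(l\in J,\ 0\le j\le T).
\end{equation}
These are $\FF_2$-linear subspaces, and bases for them can be found in polynomial
time.  Let $\Enc(w)$ be the graph of the polynomial $\sum_iw_iL_i$.  It has
weight $K$, lies in $\cC$, and lies in $\cC_\rho$ if $w|_J=b$.  The permutation
$\tau_i(t,y)=(t,y+L_i(t))$ preserves $\cC$ and takes $\Enc(w)$ to $\Enc(w+e_i)$.

These codes, and the reconstruction and integrality arguments below, come from
\cite[Ch.~7]{OAI} and \cite{HS}.  We need a decoding map which is additive and
compatible with moves, so we give a full proof.

\begin{lem}\label{lem:decode}
  To each $x\in\cC$ with $|x|\le mK/2$ one can assign a formal mod 2 sum
  $\Dec(x)$ of configurations, so that:
  \begin{enumerate}[(a)]
  \item $\Dec(\Enc(w))=w$;
  \item $\Dec(\sum x_i)=\sum\Dec(x_i)$ whenever $x_i\in\cC$ and $\sum|x_i|\le mK/2$;
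  \item if $x\in\cC_\rho$ for $\rho=(i,J,b)$ and $|x|\le mK/4$, then
    $\Dec(x+\tau_ix)$ is the boundary of a sum of at most $m$ moves.
  \end{enumerate}
\end{lem}
\begin{proof}
  We first find a set $Z(x)$ of at most $m$ elements of an algebraic closure of
  $\FF(X)$ whose power sums are $\mu_0,\dots,\mu_T$.

  Call $t$ \emph{good} if $|x_t|\le m$.  More than $K/2$ points are good.  Let $r$
  be the largest size of a fiber over a good point.  If $r=0$, all $\mu_j$ vanish
  and we take $Z(x)=\emptyset$.  Otherwise put
  $\Delta=\det(\mu_{h+h'})_{0\le h,h'<r}$.  At a good point $t$, this matrix is a
  Vandermonde matrix times its transpose, so $\Delta(t)\ne0$ exactly when
  $|x_t|=r$.  In particular $\Delta\neq0$.  Define
  $G(Y)=Y^r+\sum_{h<r}g_hY^h$ over $\FF(X)$ by the equations
  $$\sum_{h<r}g_h\mu_{h+h'}=\mu_{r+h'}\qquad(0\le h'<r).$$
  By Cramer's rule, $\Delta$ and the $\Delta g_h$ are polynomials of degree at
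  most $m^3$.  At a good point with $\Delta(t)\ne0$, the polynomial $G$
  specializes to $\prod_{y\in x_t}(Y-y)$.  So $G$ has $r$ distinct roots; let
  $Z(x)$ be the set of them.  Their $j$th power sum $\pi_j$ is a polynomial of
  degree at most $j$ in the $g_h$.  Thus $\Delta^j(\pi_j-\mu_j)$ is a polynomial
  of degree at most $2m^3T=6m^6$.  It vanishes at more than $K/2-m^3>6m^6$
  points, so $\pi_j=\mu_j$.

  By the Vandermonde determinant, the power sums with exponents $0,\dots,T$ of a
  non-empty set of at most $T$ elements do not all vanish.  Since $3m\le T$, the
  set $Z(x)$ is unique, and $Z(x+x')$ is the symmetric difference of $Z(x)$ and
  $Z(x')$ whenever all three are defined.  Likewise
  $Z(\tau_ix)=\{\omega+L_i:\omega\in Z(x)\}$.

  Next we show that the roots of $G$ are integral over $\FF[X]$.  In the algebra
  $\FF(X)[Y]/(G)$, let $M_j$ be the $\FF[X]$-span of $1,Y,\dots,Y^j$.  The trace
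  of $Y^j$ is $\pi_j$, which is a polynomial for $j\le T$.  So if $M^\vee$ is the
  lattice dual to $M_{r-1}$ under the trace form, then
  $$M_{r-1}\subset M_r\subset\dots\subset M_{r+m^3}\subset M^\vee.$$
  The quotient $M^\vee/M_{r-1}$ has dimension $\deg\Delta\le m^3$ over $\FF$.
  Hence $M_j=M_{j+1}$ for some $j$, which gives a monic equation for $Y$ over
  $\FF[X]$.  This argument used only that $G$ has at most $m$ roots, that they are
  distinct, and that $\pi_j$ is a polynomial of degree at most $mj$ for $j\le T$.
  If $x\in\cC_\rho$ and $l\in J$, then by \eqref{eq:divis} it also applies to the
  elements $(\omega-b_l)/(X-a_l)$, for $\omega\in Z(x)$.  So these are integral too.

  For each $l$, fix an extension $\ev_l$ of evaluation at $a_l$ to a ring
  homomorphism from the integral closure of $\FF[X]$ to $\overline{\FF}$.  Put
  $\ev=(\ev_1,\dots,\ev_m)$.  Define $\Dec(x)$ to be the formal sum of those
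  $\ev(\omega)$, $\omega\in Z(x)$, which lie in $\{0,1\}^m$.  Parts (a) and (b)
  follow from the uniqueness and additivity of $Z$.  In (c), each
  $\omega\in Z(x)$ has $\ev(\omega)|_J=b$ and $\ev(\omega+L_i)=\ev(\omega)+e_i$.
  Either these two points form a move, or neither is in $\{0,1\}^m$.
\end{proof}

\section{Hardness for one-parameter families}

Think of a binary matrix $\delta$ as a system of \emph{checks} (rows) on
\emph{bits} (columns).  We want to go from the zero vector to the all-ones vector
$\mathbf 1$, one bit at a time, while violating few checks.  In coding theory the
least possible maximum of $|\delta y|$ along such a path is called an energy
barrier \cite{BT}.  Put
$$E=mK/8.$$

\begin{prop}\label{prop:barrier}
  Given a flip system and configurations $w_0\neq w_1$, in polynomial time one can
  either determine that they are not connected, or construct a matrix $\delta$ and
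  a distinguished bit $*$ with the following properties.  The matrix has no zero
  rows and at most three ones in each column, and $\delta\mathbf 1=0$.  Moreover:
  \begin{enumerate}[(a)]
  \item If $w_0$ and $w_1$ are connected, there is a path from $0$ to $\mathbf 1$,
    changing one bit at a time, along which $|\delta y|\lesssim K$.
  \item Let $\cS\subset\im\delta$ be a set of vectors of weight at most $E$.  Then
    either $w_0$ and $w_1$ are joined by a path of at most $m^2(E+1)^2|\cS|$
    moves, or there is a function $\phi:\cS\to\FF_2$ such that
    \begin{equation}\label{eq:additive}
      \sum_i\phi(z_i)=y_*\quad\text{whenever}\quad
      z_i\in\cS,\ \ \sum_iz_i=\delta y,\ \ |y|+\sum_i|z_i|\le E.
    \end{equation}
  \end{enumerate}
\end{prop}

A function $\phi$ as in (b), defined on all vectors of weight at most $E$ in
$\im\delta$, rules out any path with $|\delta y|<E/2$.  Indeed, along such a path
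$\phi(\delta y)+y_*$ would be constant, and it has different values at the two
ends.  So the energy barrier is $\lesssim K$ in one case and $\gtrsim mK$ in the other.

\begin{proof}
  \emph{Packets.}  Consider vectors $v$ made up of a table $\pi v$, a table
  $x_\rho$ for each rule $\rho$, and one more coordinate $v_*$.  Let $V_0$ be the
  space of those with $x_\rho\in\cC_\rho$ and
  $$\pi v=\sum_\rho(x_\rho+\tau_{i(\rho)}x_\rho)+v_*\bigl(\Enc(w_0)+\Enc(w_1)\bigr).$$
  Each move $\{w,w'\}$ gives a vector of weight at most $3K$ in $V_0$ with
  $v_*=0$ and $\pi v=\Enc(w)+\Enc(w')$.  There is also the vector with $v_*=1$
  and all $x_\rho=0$, which we call the marker.  Conversely, if $v\in V_0$ and
  $|v|\le E$, then Lemma \ref{lem:decode} gives a sum $\Gamma(v)$ of at most $m^2$
  moves with
  \begin{equation}\label{eq:packet}
    \Dec(\pi v)=\partial\Gamma(v)+v_*(w_0+w_1).
  \end{equation}

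  We cannot predict the sum of the packets used during a computation.  So we
  enlarge $V_0$ in a way which lets us correct that sum cheaply at the end.  Let
  $u_1,u_2,\dots$ be a basis of $\{v\in V_0:\pi v=0,\ v_*=0\}$.  Let $H$ be an
  explicit expander of bounded degree and polynomial size whose vertices include
  the coordinates of the tables $x_\rho$, and in which every set $A$ of at most
  half the vertices has at least $|A|$ outgoing edges \cite{HLW}.  For each $u_a$,
  add a new copy of the edge set of $H$ to the coordinates.  For each vertex $h$
  of $H$, let $u_{a,h}$ consist of the $h$th coordinate of $u_a$, if there is one,
  together with the edges at $h$ in the $a$th copy.  Then
  $$|u_{a,h}|\lesssim1,\qquad \sum_hu_{a,h}=u_a.$$
  Let $V$ be the span of $V_0$ and the $u_{a,h}$.  The subspace
  $\{v\in V:\pi v=0,\ v_*=0\}$ is spanned by the $u_{a,h}$.

  Every $v\in V$ can be written as $v'+\sum_a\sum_{h\in A_a}u_{a,h}$ with
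  $v'\in V_0$.  Since $u_a\in V_0$, we may assume that each $A_a$ has at most half
  the vertices.  By expansion, $v$ has weight at least $\sum_a|A_a|$ on the new
  coordinates, so $|v'|\le|v|$.  Also $\pi v'=\pi v$ and $v'_*=v_*$.  Therefore
  \eqref{eq:packet} holds for all $v\in V$ with $|v|\le E$, with
  $\Gamma(v)=\Gamma(v')$.

  Find $v^0\in V$ with $\pi v^0=0$ and $v^0_*=1$.  A path from $w_0$ to $w_1$,
  together with the marker, gives such a vector.  So if there is none, we report
  that $w_0$ and $w_1$ are not connected.

  \emph{The corridor.}  Let $A_1,\dots,A_e$ be non-zero linear forms whose common
  kernel is $V$, with indices read modulo $e$, and put $\ell=(E+1)e$.  The bits are
  the coordinates of a sequence $y=(y_1,\dots,y_\ell)$ of vectors in the ambient
  space of $V$.  The checks are the coordinates of
  $$\pi y_1,\qquad y_t+y_{t+1}\quad(1\le t<\ell),\qquad A_t(y_t)\quad(1\le t\le\ell).$$
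  The distinguished bit is $(y_1)_*$.  Each bit lies in at most three checks, and
  $y^0=(v^0,\dots,v^0)$ satisfies all of them.

  We prove (a) and (b) with $y^0$ in place of $\mathbf 1$.  This suffices, because
  we can then duplicate the column of every bit at which $y^0$ vanishes.  Having
  reached $y^0$, flip each such bit and then its twin to reach $\mathbf 1$.  Adding
  twins together preserves $\delta y$ and $y_*$ and does not increase $|y|$, so (b)
  is also preserved.

  \emph{Proof of (a).}  Suppose all $y_t$ are equal to $u\in V$.  To \emph{send} a
  packet $v\in V$, add it one bit at a time to $y_\ell$, then to $y_{\ell-1}$, and
  so on down to $y_1$.  At most $|\pi u|+2|v|+1$ checks are violated at any time.
  Send the marker, and then the packets for the moves on a path from $w_0$ to
  $w_1$.  Between packets, $\pi u=\Enc(w)+\Enc(w_1)$ for the current configuration
  $w$.  At the end $\pi u=0$ and $u_*=1$.  Then $u+v^0$ is a sum of vectors
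  $u_{a,h}$, which we send one by one.

  \emph{Proof of (b).}  Divide the indices $t$ into $E+1$ \emph{windows} of $e$
  consecutive indices.  For $z=\delta y$, write $z_t=y_t+y_{t+1}$.  A window $I$ is
  \emph{clean} for $z$ if $z_t=0$ and $A_t(y_t)=0$ for all $t\in I$.  This depends
  only on $z$, and every $z\in\cS$ has a clean window.  On a clean window, $y_t$
  is a constant vector $v_I\in V$.  For any window define
  $$s_I(z)=\pi y_1+\sum_{t<\min I}\pi z_t,\qquad
    \varepsilon_I(z)=\sum_{t<\min I}(z_t)_*.$$
  These are linear functions of $z$, and $|s_I(z)|\le|z|$.  If $I$ is clean, then
  $s_I(z)=\pi v_I\in\cC$ and $\varepsilon_I(z)=y_*+(v_I)_*$.

  If $I$ and $I'$ are both clean, then $v_I+v_{I'}$ is the sum of the $z_t$ between
  them.  So it is a vector of weight at most $E$ in $V$, determined by $z$.
  Collect the moves in $\Gamma(v_I+v_{I'})$ for all $z\in\cS$ and all such $I,I'$.
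  There are at most $m^2(E+1)^2|\cS|$ of them.  If they connect $w_0$ to $w_1$, we
  are done.  Otherwise there is a function $\chi:\{0,1\}^m\to\FF_2$ which is
  constant on each of these moves and has $\chi(w_0)\ne\chi(w_1)$.  Extend it
  linearly to formal sums, and put
  $$\phi(z)=\chi\bigl(\Dec s_I(z)\bigr)+\varepsilon_I(z),\qquad I\text{ clean for }z.$$
  Changing $I$ to $I'$ changes this by $\chi(\Dec\pi v)+v_*$, where $v=v_I+v_{I'}$.
  That is zero by \eqref{eq:packet}, so $\phi$ is well defined.

  In the situation of \eqref{eq:additive}, some window $I$ is clean for every $z_i$
  and contains no non-zero bit of $y$.  Then $\sum_is_I(z_i)=0$ and
  $\sum_i\varepsilon_I(z_i)=y_*$.  Lemma \ref{lem:decode}(b) gives
  $\sum_i\phi(z_i)=y_*$.
\end{proof}

\section{Adding parameters}\label{S:product}

Define a chain complex $\cX$ as follows.  Its vertices are the bits of $\delta$.
Its $1$-cells are the checks, and the boundary of a check is the sum of its bits,
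so that $\delta$ is the coboundary map.  Its $2$-cells $r_1,\dots,r_\nu$ are
attached along a basis of the $1$-cycles.  Any basis will do here; we choose one
in the next section.  A $1$-cochain lies in $\im\delta$ exactly when it vanishes
on every $\partial r_u$.

Put $d=c-1$, and let $Q$ be the cube $[0,\Lambda_0]^d$ divided into unit cubes,
where $\Lambda_0=(\nu+2)(2^{c+1}E+1)$.  Let $\cY$ be the subcomplex of
$\cX\otimes C_*(Q)$ spanned by
\begin{itemize}
\item the cells $\sigma\otimes\rho$, where $\sigma$ is a bit or a check and $\rho$
  is any cell of $Q$;
\item the cells $r_u\otimes\rho$, where $\rho$ lies in a hyperplane $x_l=t$ with
  $t\equiv u\pmod\nu$.
\end{itemize}
This is a based complex of dimension $c$ and of polynomial size.

\begin{prop}\label{prop:product}
  \begin{enumerate}[(a)]
  \item If $w_0$ and $w_1$ are connected, then $\cY$ has a drawing of depth
    $\lesssim K$.
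  \item Suppose $\cY$ has a discrete sweepout of norm at most $E/3$ with at most
    $M$ distinct states, one of which is zero.  Then $w_0$ and $w_1$ are joined by
    a path of at most $M\poly(m)$ moves.
  \end{enumerate}
\end{prop}
\begin{proof}
  (a) Run the path of Proposition \ref{prop:barrier}(a), flipping one bit at each
  integer time.  For a bit $j$, let $\psi(j)\subset\RR$ be the set of times at
  which it flips; this set has odd size.  For a check $i$, let $\psi(i)$ be the
  union of the time intervals during which it is violated.  Put $\psi(r_u)=0$.
  This is a chain map, since $\psi(\partial r_u)$ is a compact $1$-cycle in $\RR$.
  The drawing $\Psi(\sigma\otimes\rho)=\psi(\sigma)\times\rho$ has depth $\lesssim K$.

  (b) For a simplex $p$ of $P$, consider all cells $\sigma\otimes\rho$ with
  $\xi(q,\sigma\otimes\rho)\ne0$ for some face $q\subseteq p$.  There are at most
  $2^{c+1}E$ of them.  So for each $l=1,\dots,d$ we can choose an integer $t_l(p)$
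  such that the slab $t_l(p)\le x_l\le t_l(p)+\nu$ in $Q$ misses all of these
  cubes $\rho$.  We say that this slab is \emph{empty} for the faces of $p$.

  An \emph{$l$-flag} is a sequence $\bp=(p_0,\dots,p_l)$, where $p_0$ is a simplex
  of $\zeta$ and each term is a facet of the one before.  For $0\le l\le d$, put
  $$\beta(\bp)=I_1\times\dots\times I_l\times\{0\}^{d-l},\qquad
    I_h=[t_h(p_{h-1}),t_h(p_h)].$$
  Here $[a,b]$ is the $1$-chain joining $a$ and $b$, in either order.  The walls
  of this box lie in slabs which are empty for the faces of $p_l$.  We claim that
  for every simplex $q$ of dimension $c-l-1$,
  \begin{equation}\label{eq:flags}
    \sum_{\bp\,:\,p_l\supset q}I_1\times\dots\times I_l=0.
  \end{equation}
  For $l=0$ this says that $q$ lies in an even number of simplices of $\zeta$.
  For $l>0$ the flags in the sum form an $l$-cycle in the barycentric subdivision
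  of $P$, because $\zeta$ is a cycle.  Fix a generic point $x\in\RR^l$, and let
  $g_h(p)$ be $1$ if $t_h(p)>x_h$ and $0$ otherwise.  The multiplicity of
  $I_1\times\dots\times I_l$ at $x$ is $\prod_h(g_h(p_{h-1})+g_h(p_h))$.  This is
  the value on $\bp$ of the cup product of the coboundaries of $g_1,\dots,g_l$,
  and a coboundary vanishes on a cycle.  This proves \eqref{eq:flags}.

  Now consider the sums over all $l$-flags
  $$S_l=\sum_{\bp}\xi\bigl(p_l,\,*\otimes\beta(\bp)\bigr).$$
  We have $S_0=\xi(\zeta,*\otimes0)=1$.  We show that $S_l=S_{l+1}$ for $l<d$.
  Write $\beta(\bp;t)=I_1\times\dots\times I_l\times[0,t]\times\{0\}^{d-l-1}$.  All
  walls of $\beta(\bp;t_{l+1}(p_l))$ other than $\beta(\bp)$ lie in slabs which
  are empty for $p_l$.  So \eqref{eq:cocycle} gives
  $$\xi\bigl(p_l,*\otimes\beta(\bp)\bigr)=
    \sum_{q\text{ a facet of }p_l}\xi\bigl(q,\,*\otimes\beta(\bp;t_{l+1}(p_l))\bigr).$$
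  Moreover
  $\beta(\bp;t_{l+1}(p_l))=\beta(p_0,\dots,p_l,q)+\beta(\bp;t_{l+1}(q))$.  When we
  sum over $\bp$ and $q$, the first terms give $S_{l+1}$, and the second terms
  cancel by \eqref{eq:flags}.  Hence $S_d=1$.

  For a vertex $q$, call a $d$-dimensional box $\beta$ \emph{admissible} if its
  walls lie in hyperplanes $x_l=t_l(p)$ with $p\ni q$.  Define a $1$-cochain on
  $\cX$ by $z_q(\beta)(i)=\xi(q,i\otimes\beta)$.  We check that it vanishes on
  each $\partial r_u$.  Move every wall of $\beta$ within its empty slab to a
  position congruent to $u$ modulo $\nu$.  This gives a box $\beta'$ with
  $z_q(\beta')=z_q(\beta)$, and
  $\partial r_u\otimes\beta'+r_u\otimes\partial\beta'$ is a $c$-cycle in $\cY$.
  Since $P$ is connected and one state is zero, all states are coboundaries, by
  \eqref{eq:cocycle}.  So
  $$\xi(q,\partial r_u\otimes\beta')=\xi(q,r_u\otimes\partial\beta')=0.$$
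  Thus $z_q(\beta)\in\im\delta$.  Let $\cS$ consist of $0$ and all these vectors.
  Each is determined by a state and a box, so $|\cS|\le M\poly(m)$.  By Proposition
  \ref{prop:barrier}(b), it remains to show that no function $\phi$ on $\cS$
  satisfies \eqref{eq:additive}.

  Suppose that one does.  A $d$-flag $\bp$ ends in an edge $p_d$, with vertices $q$
  and $q'$.  Put $\beta=\beta(\bp)$ and $y_j=\xi(p_d,j\otimes\beta)$ for each bit
  $j$.  The walls of $\beta$ lie in slabs which are empty for $p_d$, so
  \eqref{eq:cocycle} gives $\delta y=z_q(\beta)+z_{q'}(\beta)$.  All three vectors
  $y$, $z_q(\beta)$, $z_{q'}(\beta)$ have weight at most $E/3$.  Hence
  $y_*=\phi(z_q(\beta))+\phi(z_{q'}(\beta))$, and
  $$S_d=\sum_q\ \sum_{\bp\,:\,p_d\ni q}\phi\bigl(z_q(\beta(\bp))\bigr).$$
  Fix $q$.  Each $\beta(\bp)$ in the inner sum is a union of minimal admissible
  boxes $B$ with disjoint interiors, and $\sum_B|z_q(B)|\le E/3$.  By
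  \eqref{eq:additive} with $y=0$, the term for $\bp$ is the sum of the
  $\phi(z_q(B))$ over $B\subset\beta(\bp)$.  By \eqref{eq:flags} with $l=d$, every
  $B$ occurs an even number of times.  So $S_d=0$, a contradiction.
\end{proof}

\section{Realizing the complex in Euclidean space}

The complex $\cY$ is only an algebraic object: for instance, a $1$-cell may have
many endpoints.  We now replace it by a polyhedron of codimension one.

\begin{prop}\label{prop:embed}
  For a suitable basis $r_1,\dots,r_\nu$, one can construct in polynomial time a
  $c$-dimensional subcomplex $Y$ of the unit grid in $[0,\Lambda]^{c+1}$, where
  $m\le\Lambda\le\poly(m)$, such that:
  \begin{enumerate}[(a)]
  \item If $\cY$ has a drawing of depth $D$, then $Y$ has one of depth $\lesssim D$.
  \item If $Y$ has a discrete sweepout of norm at most $E/(6c)$ with at most $M$
    distinct states, then $\cY$ has one of norm at most $E/3$ with at most $M$
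    distinct states, one of which is zero.
  \end{enumerate}
\end{prop}

For part (a) we need to know that cutting cells into many pieces does little harm
to a drawing.

\begin{lem}\label{lem:extend}
  Let $Y$ be a $c$-dimensional subcomplex of a cubical grid in $\RR^{c+1}$, let
  $\cY'$ be a based complex, and let $f:\cY'\to C_*(Y)$ be a chain map taking
  vertices to vertices.  Suppose that:
  \begin{enumerate}[(i)]
  \item each cell of $Y$ occurs in $f(\sigma)$ for at most $c$ cells $\sigma$, and
    each $f(\sigma)$ contains a \emph{private} cell which occurs in no other;
  \item each $c$-cube of $Y$ occurs in exactly one $f(a)$, and the cubes of each
    $f(a)$ are connected to each other through $(c-1)$-cubes which are faces of
    exactly two $c$-cubes of $Y$.
  \end{enumerate}
  If $\cY'$ has a drawing $\Psi$ of depth $D\geq1$, then $Y$ has one of depth
  $\lesssim D$.
\end{lem}
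\begin{proof}
  \emph{The lower skeleton.}  Fix one private cell in each $f(\sigma)$.  We define
  a chain map $\Psi'$ on the $(c-1)$-skeleton of $Y$, with $\Psi'f=\Psi$, by
  induction on dimension.  In each dimension we first treat the non-private cells
  $\tau$, one at a time.  If $\tau$ is a vertex, $\Psi'(\tau)$ is a generic point.
  Otherwise it is the cone over $\Psi'(\partial\tau)$ with a generic apex.  Then,
  for the private cell $\tau$ of $f(\sigma)$, we put
  $$\Psi'(\tau)=\Psi(\sigma)+\Psi'\bigl(f(\sigma)-\tau\bigr).$$
  This has the correct boundary, because $\Psi'f\partial\sigma=\Psi\partial\sigma$.

  Say that a non-private cell is \emph{active} at $x$ if $x$ lies in its cone but
  not in the base of the cone.  The base has dimension at most $c-2$.  So for a
  generic apex, the rest of the cone meets any given polyhedron of dimension $j$
  in dimension at most $j-1$.  By induction, the set of points at which at least
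  $j$ cells are active has dimension at most $c-j$.  In particular, at most $c$
  cells are active at any point.

  Say that a non-private cell \emph{depends} on its facets, and that the private
  cell of $f(\sigma)$ depends on the other cells of $f(\sigma)$.  At most $C$ cells
  depend on any given cell, and chains of dependence have length at most $2c$.  If
  $x$ lies in the support of $\Psi'(\tau)$, then following such a chain from $\tau$
  leads either to a cell which is active at $x$, or to the private cell of some
  $f(\sigma)$ with $x$ in the support of $\Psi(\sigma)$.  So $\Psi'$ has depth
  $\lesssim D+c$.

  Now push all the chains $\Psi'(\tau)$ and $\Psi(a)$ into a fine cubical grid in
  $\RR^c$, by intersecting them with a generic dual grid.  This is a chain map
  which moves supports very little.  If the mesh is small enough, it does not
  increase depths.  We keep the same names for the new chains.

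  \emph{The top cells.}  For each $c$-cube $F$ of $Y$, let $U_F$ be the unique
  $c$-chain with boundary $\Psi'(\partial F)$.  By uniqueness,
  $\sum_{F\in f(a)}U_F=\Psi(a)$.  The individual $U_F$ may overlap a great deal,
  and we have to make them cancel.

  By (ii), we can choose a rooted spanning tree on the cubes of each $f(a)$, whose
  edges are $(c-1)$-cubes lying in exactly two $c$-cubes.  Let
  $\mathbf v=(1,\dots,1)$ and let $\epsilon$ be half the mesh.  Choose numbers
  $t_F\in(0,\epsilon]$ which increase strictly toward each root and equal
  $\epsilon$ there.  Write $U^t$ for the translate of a chain $U$ by $t\mathbf v$.

  For each cube $F$, let $F=F_0,F_1,\dots,F_r$ be its path to the root, and put
  $U=U_F$ and $t_i=t_{F_i}$.  For each $i<r$, add $U^{t_i}$ to the chains assigned
  to $F_i$ and $F_{i+1}$, and add $\partial U^{t_i}$ to the chain assigned to the
  facet between them.  The result is still a drawing.  With the convention
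  $t_{-1}=0$, the total contribution of $U$ is
  \begin{itemize}
  \item $U^{t_{i-1}}+U^{t_i}$ to the cube $F_i$, for $0\le i\le r$;
  \item a further $U^\epsilon$ to the root $F_r$;
  \item $\partial U^{t_i}$ to the facet between $F_i$ and $F_{i+1}$, for $i<r$.
  \end{itemize}
  The terms of the second kind add up to $\Psi(a)^\epsilon$, and these chains have
  depth at most $D$.  A term of the first or third kind can contain a point $x$
  only if $x-t\mathbf v$ lies in the support of $\partial U_F$, for some
  $t\in[t_{i-1},t_i]$ or for $t=t_i$ respectively.  So each such pair $(F,t)$
  accounts for at most two cubes and one facet.  The segment
  $x-[0,\epsilon]\mathbf v$ meets the grid hyperplanes at most $c$ times.  Each
  point lies in the support of $\partial U_F$ for $\lesssim D$ cubes $F$, because a
  $(c-1)$-cube of $Y$ lies in at most four $c$-cubes.  So there are $\lesssim D$
  pairs $(F,t)$, and the new drawing has depth $\lesssim D$.
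\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:embed}]
  \emph{Sheets.}  We first map $\cX$ to the square grid in the plane.  Put the
  $j$th bit at $(3j,0)$.  It lies in at most three checks, and we give each of
  these incidences its own column among $3j-1$, $3j$, $3j+1$.  Each check has an
  even number of bits.  Pair them up, give each pair its own row above the axis,
  and join the two bits by a path which uses their columns and this row.  The
  paths may cross, but they share no edges.  Let $\Theta(i)$ be the sum of the
  paths for the check $i$.

  The image of a $1$-cycle of $\cX$ bounds a unique planar $2$-chain, and this
  defines an injective linear map.  By Gaussian elimination we can choose the
  basis $r_1,\dots,r_\nu$ so that each of the resulting $2$-chains $\Theta(r_u)$
  contains a square which lies in no other.  Then
  $\Theta(\sigma\otimes\rho)=\Theta(\sigma)\times\rho$ is a chain map from $\cY$ to
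  the unit grid in $\RR^{c+1}$.  Every image has a private cell, and no cell lies
  in more than $d$ images.  The images of distinct $c$-cells share no $c$-faces,
  because a $(d-1)$-cube of $Q$ lies in only one hyperplane $x_l=t$.

  \emph{Tubes.}  For each $c$-cell $a$ of $\cY$, list the unit $c$-faces of
  $\Theta(a)$.  We will join each face to the next by a tube.  Number all these
  pairs of faces, for all $a$, by $u=1,\dots,U$, and put $\eta=1/(100(U+1))$.  The
  $1$-skeleton of the shifted grid with vertices $(\ZZ+100u\eta)^{c+1}$ meets each
  unit $c$-face in one point.  Join the two faces of the $u$th pair by a shortest
  arc in this $1$-skeleton.  Two edges of different shifted grids are each constant
  in $c$ of the $c+1$ coordinates.  Since $c\ge2$, they are both constant in some
  coordinate.  So different arcs are at $\ell^\infty$ distance at least $100\eta$.
  The arcs also stay $100\eta$ away from the $(c-1)$-skeleton of the unit grid.

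  Let $N_u$ be the $\ell^\infty$ $\eta$-neighborhood of the $u$th arc, cut off flush
  with the faces at its two ends.  Adding $\partial N_u$ to $\Theta(a)$ removes two
  small $c$-cubes and joins their boundaries by a tube.

  \emph{Holes.}  A \emph{crossing} is an interior point $z$ of an arc which lies on
  a face of some $\Theta(a)$; we then write $z\in a$.  Use coordinates
  $(x,y)\in\RR\times\RR^c$ centered at $z$, in which the face lies in $x=0$.  Remove
  the region $\|y\|_\infty<3\eta$ from the face, so that the tube passes through a
  hole.  To guard the hole, let $G_z$ be the square grid graph with
  $(2E+1)^2$ vertices which fills the square $[0,\eta]\times[2\eta,3\eta]$.  For each
  vertex or edge $g$ of $G_z$, put
  $$f(g)=\{(x,y):(x,\|y\|_\infty)\in g\}.$$
  A vertex gives a $(c-1)$-sphere, and an edge gives a copy of
  $S^{c-1}\times[0,1]$.  These sets miss the tube.  They meet the punctured face
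  only in the rim of the hole, which is $f(o_z)$ for the corner $o_z=(0,3\eta)$.

  Let $\cY'$ be obtained from $\cY$ by adding the vertices of each $G_z$ as
  $(c-1)$-cells with zero boundary, adding the edges as $c$-cells, and changing the
  boundary of each $c$-cell $a$ of $\cY$ to $\partial a+\sum_{z\in a}o_z$.  Let
  $f(a)$ be $\Theta(a)$ with its tubes added and its holes removed, and let
  $f=\Theta$ on the lower cells of $\cY$.  This is a chain map from $\cY'$ to the
  grid of mesh $\eta/(2E)$.  Let $Y$ be the union of the supports of all the
  $f(\sigma)$.  After rescaling and translating, it lies in a unit grid of
  polynomial size.

  \emph{Proof of (a).}  The map $f$ inherits condition (i) of Lemma
  \ref{lem:extend} from $\Theta$.  Condition (ii) holds because the punctured faces,
  the tubes, and the copies of $S^{c-1}\times[0,1]$ are connected manifolds whose
  interiors meet nothing else, and a tube meets a punctured face only where it is
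  attached.  A drawing of $\cY$ extends by zero to a drawing of $\cY'$.  Now apply
  the lemma.

  \emph{Proof of (b).}  Pull the discrete sweepout back by $f$, which multiplies
  the norm by at most $c$.  Then add one fixed state to all the states.  This
  preserves \eqref{eq:cocycle} and at most doubles the norm.  We get a discrete
  sweepout $\xi$ of $\cY'$, of norm at most $w=E/3$, in which one state is zero.

  All states are coboundaries.  So for each vertex $q$ of $P$, the restriction of
  $\xi(q,\cdot)$ to the edges of $G_z$ is a cut with at most $w$ edges.  This cut
  divides at most $w$ rows and at most $w$ columns of $G_z$.  The undivided rows and
  columns all lie on the same side.  So the other side, which we call $A_{q,z}$, has
  at most $w^2$ vertices.

  If $p$ is an edge of $P$ with vertices $q,q'$, then \eqref{eq:cocycle} shows that
  $A_{q,z}+A_{q',z}+\xi(p,\cdot)$ is a constant function on the vertices of $G_z$.
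  Its weight is at most $2w^2+w<(2E+1)^2$, so it is zero.  In particular,
  $$\xi(p,o_z)=A_{q,z}(o_z)+A_{q',z}(o_z),$$
  where we identify sets with their indicator functions.  Restrict $\xi$ to the
  cells of $\cY$, and replace $\xi(q,a)$ by
  $$\xi(q,a)+\sum_{z\in a}A_{q,z}(o_z).$$
  By the previous formula, the result satisfies \eqref{eq:cocycle} for the boundary
  map of $\cY$.  The norm has not increased, since $A_{q,z}$ is empty unless
  $\xi(q,\cdot)$ is non-zero on some edge of $G_z$.  Each new state is a function of
  the old one, and the zero state stays zero.
\end{proof}

\section{The proof of the main theorems}

Start with a flip system on $m$ bits, where $m$ is large, and two configurations
$w_0\ne w_1$.  Apply Propositions \ref{prop:barrier}, \ref{prop:product},
\ref{prop:embed} and \ref{prop:sphere} in turn.  Unless the first step already
finds that $w_0$ and $w_1$ are not connected, we obtain in polynomial time an
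integer $R$ and a triangulation $\Sigma$ of $S^n$ of bounded degree, with
$m\le N\le m^{C_0}$.  The propositions give constants $C_1,C_2,C_3$ with the
following properties.
\begin{enumerate}[(A)]
\item If $w_0$ and $w_1$ are connected, then $\Sigma$ has a based sweepout
  $F:S^c\to\cZ_k(\Sigma)$ of mass at most $C_1KR^k$.
\item If $\Sigma$ has a sweepout of mass at most $mKR^k/C_2$ and length $M$, then
  $w_0$ and $w_1$ are joined by a path of at most $Mm^{C_3}$ moves.
\end{enumerate}
Put $\gamma=1/(2C_0)$, so that $N^\gamma\le\sqrt m$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  If $w_0$ and $w_1$ are connected, then $W_k(\Sigma)\le C_1KR^k$.  If they are not,
  then $W_k(\Sigma)\ge mKR^k/C_2$.  For large $m$, the ratio of these bounds exceeds
  $N^\gamma$.  So Theorem \ref{thm:HD} gives the result for $W_k$.

  Now fix a non-zero class $\alpha$ of positive degree.  By Almgren's theorem
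  \cite{Alm} (see \cite{GL} for mod 2 cycles), $\cZ_k(S^n)$ is weakly equivalent to
  $K(\ZZ/2,c)$, and its fundamental class $\lambda$ detects exactly the sweepouts.
  A family which is not a sweepout is therefore nullhomotopic.  Hence
  $\VV(\alpha)\ge W_k(\Sigma)$.

  Conversely, the map $F$ in (A) extends additively to the group $\FF_2[S^c]$ of
  finite mod 2 sums of points, with the basepoint set to zero.  This group is also a
  $K(\ZZ/2,c)$ \cite{DT}.  The extension is an isomorphism on $\pi_c$, so it is a
  weak equivalence.  Thus $\alpha$ is detected by a compact family in $\FF_2[S^c]$,
  whose members are sums of at most $r$ points, where $r$ depends only on $\alpha$.
  In the connected case this gives $\VV(\alpha)\le rC_1KR^k$.  For large $m$ the
  ratio again exceeds $N^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
  Use the flip system of the reflected Gray code.  The first bit may always be
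  flipped.  For $i\geq2$, the $i$th bit may be flipped when bit $i-1$ is $1$ and all
  earlier bits are $0$.  The graph of moves is a path through all $2^m$
  configurations, and we take $w_0$ and $w_1$ to be its ends.  By (A), for large $m$
  we have $N^\gamma W_k(\Sigma)\le mKR^k/C_2$.  By (B), a sweepout of at most this
  mass has length at least
  $$(2^m-1)\,m^{-C_3}\ge2^{\sqrt m}\ge2^{N^\gamma}.\qedhere$$
\end{proof}

\appendix
\section{Algorithms for the width}

Here $\Sigma$ is any closed connected triangulated $n$-manifold, with no bound on
the degree, and $1\le k\le n-1$.  Let $w_k(\Sigma)$ be the least $w$ for which there
are a simplicial complex $P$, a $c$-cycle $\zeta$, and a chain map
$A:C_j(P)\to C_{k+j}(\Sigma)$ with $A(\zeta)=[\Sigma]$ and $|A(p)|\le w$ for all $p$.
Lemma \ref{lem:disc}, with $L=\emptyset$, and Lemma \ref{lem:cont} show that
$$w_k(\Sigma)\lesssim W_k(\Sigma)\lesssim w_k(\Sigma).$$

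\begin{thm}
  The number $w_k(\Sigma)$ can be computed in polynomial space.  So $W_k(\Sigma)$
  can be approximated within a constant factor in polynomial space.
\end{thm}
\begin{proof}
  Fix $w$.  For $j\le c$, let $\mathcal K_j$ be the set of chain maps
  $C_*(\Delta^j)\to C_{k+*}(\Sigma)$ which take every face to a chain of weight at
  most $w$.  With restriction to faces, these sets form a $\Delta$-complex
  $\mathcal K$, which carries a tautological chain map $A$.

  We claim that $w_k(\Sigma)\le w$ exactly when $\mathcal K$ has a $c$-cycle $\zeta$
  with $A(\zeta)=[\Sigma]$.  Given $P$, ordering its vertices maps its $c$-skeleton
  to $\mathcal K$.  Conversely, take $P$ to be the second barycentric subdivision of
  $\mathcal K$, and pull $A$ back by the last-vertex maps, which take each simplex
  to a simplex or to zero.

  The existence of $\zeta$ is the solvability of a linear system over $\FF_2$.  The
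  system has size $2^{\poly(N)}$, and each coefficient can be computed in polynomial
  time.  Solvability is decided by comparing two ranks.  The rank of a matrix can be
  computed in $\mathsf{NC}^2$ \cite{Mul}, and hence in space polylogarithmic in its
  size.  Here that is space $\poly(N)$.
\end{proof}

In codimension one, the problem reduces to a classical one about graphs.

\begin{thm}
  In polynomial time one can find an ordering of the top simplices of $\Sigma$ which
  gives a sweepout of length at most $N$ and mass
  $\lesssim(\log N)^2\,W_{n-1}(\Sigma)$.
\end{thm}
\begin{proof}
  Put $w=w_{n-1}(\Sigma)$, and choose $P$, $\zeta$ and $A$ which realize it.  The
  $1$-cycle $\zeta$ is a sum of loops, and $A$ takes one of them to $[\Sigma]$.  Go
  around this loop, adding the simplices of the chains $A(p)$ one at a time.  We get a
  sequence of sets of top simplices, starting with none and ending with all, in which
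  consecutive sets differ by one simplex and each boundary has at most $(n+3)w$ faces.
  So every induced subgraph of the dual graph has a bisection with $\lesssim w$ edges.

  The algorithm of Leighton and Rao \cite{LR} finds a cut with at most three quarters
  of the vertices on each side, whose size is $O(\log N)$ times that of the best
  bisection.  As in their treatment of cutwidth, applying it recursively gives an
  ordering in which every initial segment has $\lesssim w\log^2N$ outgoing edges.
  Sweep out the simplices in this order, using Lemma \ref{lem:cont}.  Two cycles which
  occur while the same simplex is being swept out are at distance less than $1$, so
  the length is at most $N$.
\end{proof}

\end{document}
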